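\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\ptn}{\mathbin{\widehat{\otimes}}}
\newcommand{\cF}{\mathscr F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\rT}{\mathrm T}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\PGL}{\mathsf{PGL}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\let\phi=\varphi

\title[Non-commutative $C^\infty$-manifolds]{Non-commutative $C^\infty$-manifolds\\ and the diagonal property}
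\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finitely $C^\infty$-generated algebra, free $C^\infty$-function, quasi-free algebra, Weiss cover, diagonal property, topological Hopf algebra}

\begin{document}

\begin{abstract}
We classify the non-singular, i.e., quasi-free, finitely $C^\infty$-generated algebras. Those whose abelianization is $C^\infty(M)$, with $M$ a connected $n$-manifold, correspond bijectively to vector bundles of rank $n$ on $M\times M$ equipped with a section that cuts out the diagonal transversally. We also construct the spaces on which they are the algebras of functions. These spaces are glued from Aristov's algebra of free $C^\infty$-functions along Weiss covers, and taking global sections is an anti-equivalence of categories.

Existence and uniqueness of a non-commutative structure on a manifold thereby become problems of homotopy theory. The sphere $S^n$ has one such structure for $n=1,2$, infinitely many for $n=4$, and none otherwise. The algebra of free $C^\infty$-functions is the only quasi-free algebra over $\R^n$, and the retracts of these free algebras are classified by contractible manifolds.
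\end{abstract}

\maketitle

\section*{Introduction}

Aristov defined the algebra $\cF_k$ of free $C^\infty$-functions in $k$ variables as the envelope of the free associative algebra with respect to Banach algebras of polynomial growth \cite{ArEnv}. In \cite{ArFin} he described its structure, called its quotients \emph{finitely $C^\infty$-generated algebras}, and proposed to regard them as algebras of functions on non-commutative differentiable spaces. The spaces themselves appear in \cite{ArFin} only in the commutative case, where they are the differentiable spaces of \cite{NaSa}. So the first questions of the proposed geometry remain to be answered. What are its manifolds? In what sense are the algebras made of functions on them? Which classical manifolds underlie non-commutative ones, and in how many ways?

We answer the first two questions and reduce the third to an extension problem for vector bundles, which we solve in several cases.

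\subsection*{Quasi-free algebras}
The non-commutative substitute for non-singularity is the lifting property for square-zero extensions. Algebras with this property are called quasi-free by Cuntz and Quillen \cite{CQ} and formally smooth by Kontsevich and Rosenberg \cite{KR}; for versions in functional analysis see \cite{Me,Pi}.

Our main result, Theorem~\ref{main}, classifies all quasi-free finitely $C^\infty$-generated algebras by commutative data. Such an algebra is determined by its abelianization $C$ together with a projective $C\ptn C$-module that maps onto the ideal of the diagonal with only the Koszul relations. All such data occur. For $C=C^\infty(M)$ with $M$ connected, the data amount to a vector bundle of rank $\dim M$ on $M\times M$ and a transversal section whose zero set is the diagonal. The existence of such a pair is the \emph{diagonal property} $(D_r)$ of Pragacz, Srinivas and Pati \cite{PSP}. Thus \emph{$C^\infty(M)$ is the abelianization of a quasi-free finitely $C^\infty$-generated algebra if and only if $M$ has the diagonal property.}

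The closest earlier result is Kapranov's theorem that every smooth affine variety has a unique NC-smooth thickening \cite[Theorem~1.6.1]{Ka}. He completes with respect to iterated commutators, and then there are no non-trivial extensions between distinct points. A finitely $C^\infty$-generated algebra is complete only with respect to the powers of the commutator ideal. Distinct points then interact, and both existence and uniqueness can fail.

\subsection*{Non-commutative manifolds}
For the same reason, the localizations of $\cF_n$ do not form a sheaf on $\R^n$ in the usual sense when $n\ge2$. (For sheaves of non-commutative smooth functions attached to certain Lie algebras see \cite{ArOld,ArSh}.) We use Weiss covers instead, i.e., covers in which every finite set lies in a single member; this notion comes from manifold calculus \cite{BW}. A \emph{non-commutative $C^\infty$-manifold} is a space with a Weiss sheaf of Fr\'echet algebras that is locally isomorphic to the one given by $\cF_n$. By Theorem~\ref{dual}, these objects form the category opposite to that of the quasi-free algebras corresponding to bundles of rank $n$ as above. This is a non-commutative counterpart of \cite[Corollary~4.4]{ArFin}. Example~\ref{nodesc} shows that the sheaf property can fail for singular algebras. Our manifolds differ from the holomorphic nc-manifolds of \cite{AMY}, which are built from sets of matrices of all sizes.

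The proof uses a description of the graded algebra associated with the powers of the commutator ideal (Theorem~\ref{struct}). It extends the structure theorem of \cite[Appendix~A]{ArFin} from $\R^n$ to all non-commutative manifolds.

\subsection*{Existence and uniqueness}
It is shown in \cite{PSP} that the diagonal property is equivalent to an extension problem on the complement of a neighbourhood of the diagonal. We check that the solutions of this problem classify the non-commutative structures. This gives complete answers for contractible manifolds, surfaces and spheres (\S\,\ref{s:top}). In particular, a non-commutative $n$-sphere exists only for $n=1,2,4$. The list in \cite[Theorem~3]{PSP} also contains $n=8$, but this value is excluded by the integrality argument in the proof of Theorem~\ref{spheres}.

\subsection*{Contents}
Preliminaries are collected in \S\S\,\ref{s:pre} and~\ref{s:der}. The classification is proved in \S\,\ref{s:class} and the duality in \S\,\ref{s:man}. Topological consequences are obtained in \S\,\ref{s:top}, and an application to Hopf algebras in \S\,\ref{s:Hopf}. The proof of the structure theorem is given in Appendix~\ref{s:app}.

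\section{$\PGL$ algebras and small ideals}\label{s:pre}

In this section we fix notation and prove two lemmas on ideals.

Algebras are real and unital, homomorphisms are unital and continuous, and ideals are closed and two-sided. For an ideal $K$ we write $K^m$ for the \emph{closure} of its $m$th power. The ideal of $A$ generated by the commutators is denoted by $J_A$ or $J$, and $A/J$ is called the abelianization. The space of characters $A\to\R$ is denoted by $\Sp A$. Manifolds are smooth, Hausdorff, second countable and without boundary.

A real Banach algebra belongs to the class $\PG$ if for each of its elements $b$ the function $t\mapsto\|e^{itb}\|$ is bounded on $\R$ by a polynomial. Projective limits of such algebras form the class $\PGL$. We use the following known facts.

\smallskip
(F1) The class $\PG$ is stable under closed subalgebras, quotients, finite products and split nilpotent extensions. If $B\in\PG$, then all elements of $B$ have real spectrum, $B/\Rad B$ is commutative and $\Rad B$ is nilpotent \cite[\S\,2]{ArOld}.

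(F2) The class $\PGL$ is stable under products, closed subalgebras and, for Fr\'echet algebras, quotients. It contains $C^\infty(X,\rT_p)$, where $X$ is a manifold and $\rT_p$ is the algebra of upper triangular matrices of order $p$; see \cite[\S\,2]{ArEnv} and \cite[\S\,2]{ArFin}.

(F3) $\cF_k$ is a nuclear Fr\'echet $\PGL$ algebra topologically generated by elements $x_1,\dots,x_k$. Every $k$-tuple in a $\PGL$ algebra is the image of $(x_1,\dots,x_k)$ under a unique homomorphism. The abelianization of $\cF_k$ is $C^\infty(\R^k)$, and $\cF_1=C^\infty(\R)$ \cite[\S\S\,3,\,4]{ArFin}.
\smallskip

A \emph{finitely $C^\infty$-generated algebra} is a quotient of some $\cF_k$. The commutative ones are the quotients of the algebras $C^\infty(\R^k)$, i.e., the \emph{$C^\infty$-differentiable algebras}.

\begin{df}
An ideal of a $\PGL$ algebra is \emph{small} if every character vanishes on it.
\end{df}

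The ideal $J$ and all nilpotent ideals are small.

\begin{lm}\label{small}
Let $B$ be a Fr\'echet $\PGL$ algebra, $K$ a small ideal, and $\phi$ an endomorphism of $B$ such that $\phi(K)\subset K$.

\emph{(A)} An element of $B$ is invertible if no character vanishes on it.

\emph{(B)} Every continuous seminorm vanishes on some $K^m$, and $B=\varprojlim B/K^m$.

\emph{(C)} If $\phi$ induces the identity on $B/K^2$, then $\phi$ is an automorphism.

\emph{(D)} If $\phi$ induces an idempotent map on $B/K^2$, then this map is also induced by an idempotent endomorphism of $B$.
\end{lm}
\begin{proof}
Write $B=\varprojlim B_\nu$, where $B_\nu\in\PG$ and the maps $B\to B_\nu$ have dense range. By (F1), the maximal ideals of the commutative algebra $B_\nu/\Rad B_\nu$ are the kernels of real characters. Since invertibility can be checked in each $B_\nu$, we get~(A).

It also follows that the image of $K$ in $B_\nu$ lies in the nilpotent ideal $\Rad B_\nu$. This gives the first claim in~(B). Hence $\bigcap K^m=0$ and every series $\sum b_m$ with $b_m\in K^m$ converges. The second claim follows by the open mapping theorem.

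If two endomorphisms preserve $K$ and agree modulo $K^2$, then their difference maps $K^m$ into $K^{m+1}$ for every $m\ge0$. So in Part~(C) the series $\sum(1-\phi)^m$ converges and gives the inverse of $\phi$.

In Part~(D) the same remark shows that $\phi^m(\phi-1)^m=0$ on $B/K^m$. Therefore
$$
B/K^m=\Ker\phi^m\oplus\Ker(\phi-1)^m,
$$
and the projections are polynomials in $\phi$. The first summand is an ideal. The second is the range of $\phi^m$ and so is a subalgebra. Thus the projection onto the second summand is an endomorphism. These projections are compatible as $m$ varies, and for $m=2$ the projection equals $\phi$. Their limit is the required endomorphism.
\end{proof}

\begin{lm}\label{FY}
For every non-empty closed $Y\subset\R^k$ there is a quotient $\cF_Y$ of $\cF_k$ with $\Sp\cF_Y=Y$ that has the following property: a homomorphism from $\cF_k$ to a Fr\'echet $\PGL$ algebra $B$ factors through $\cF_Y$ whenever it maps $\Sp B$ into $Y$.
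\end{lm}
\begin{proof}
Let $I$ be the intersection of the kernels of all such homomorphisms and put $\cF_Y=\cF_k/I$. We only have to show that a point $a\notin Y$ does not annihilate $I$. Put $q=\sum(x_i-a_i)^2$. Choose $f,g\in C^\infty(\R)$ such that $f(0)=1$, $fg=f$ and $g(t)=0$ for $t\ge\operatorname{dist}(a,Y)^2$. Under a homomorphism as above, $g(q)$ goes to a small ideal. Since $f(q)=f(q)g(q)^m$ for all $m$, Lemma~\ref{small}(B) shows that $f(q)$ goes to $0$. Thus $f(q)\in I$, while its value at $a$ is $1$.
\end{proof}

\section{Derivations and square-zero extensions}\label{s:der}

Here we recover a square-zero extension from its universal derivation. For abstract algebras this is well known; see \cite{Le} and \cite[\S\,2]{CQ}. Our extensions need not split as locally convex spaces, and we use nuclearity instead.

Let $C$ be a nuclear Fr\'echet algebra. We denote by $C^e$ the free bimodule $C\ptn C$ and by $\Omega_C$ the kernel of the multiplication $C^e\to C$. Put $dc=c\otimes1-1\otimes c$. A bimodule is \emph{finitely generated projective} if it is a direct summand of some $(C^e)^r$. Morphisms from such a bimodule lift along all surjective morphisms of Fr\'echet bimodules.

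For a Fr\'echet $C$-bimodule $P$ let $C\ltimes P$ be the split square-zero extension. Given a surjective morphism $s\colon P\to\Omega_C$, put
$$
C[P,s]=\{(c,p)\in C\ltimes P:\ s(p)=dc\}.
$$
This closed subalgebra is a square-zero extension of $C$ by $\Ker s$.

\begin{lm}\label{magnus}
Let $K$ be an ideal of a Fr\'echet algebra $B$ such that $C=B/K$ is nuclear, and let $b\mapsto\bar b$ be the quotient map.

\emph{(A)} There is a universal continuous derivation $D\colon B\to P(B,K)$ with values in a Fr\'echet $C$-bimodule. The morphism $s\colon P(B,K)\to\Omega_C$ defined by $s(Db)=d\bar b$ is surjective, and $b\mapsto(\bar b,Db)$ induces an isomorphism $B/K^2\cong C[P(B,K),s]$.

\emph{(B)} If $B=C[P,s']$ and $K=\Ker s'$, then $(P(B,K),s)\cong(P,s')$.
\end{lm}
\begin{proof}
(A) Let $L$ be the kernel of the map $\mu\colon B\ptn C\to C$, $b\otimes c\mapsto\bar bc$. The projection $u\mapsto u-1\otimes\mu(u)$ onto $L$ shows that $L$ is the closed span of the elements $(b\otimes1-1\otimes\bar b)c$. Put $P(B,K)=L/\overline{KL}$ and let $Db$ be the class of $b\otimes1-1\otimes\bar b$. If $\delta$ is a continuous derivation with values in a Fr\'echet $C$-bimodule, then $b\otimes c\mapsto\delta(b)c$ restricts to a morphism of $B$-$C$-bimodules on $L$. It induces the unique morphism that takes $Db$ to $\delta b$.

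Since $C$ is nuclear, the functor $(-)\ptn C$ preserves short exact sequences of Fr\'echet spaces. So the sequence
$$
0\to K\ptn C\to L\to\Omega_C\to0
$$
is exact. The subspace $\overline{KL}$ of $K\ptn C$ is the closed span of the elements $kb\otimes c-k\otimes\bar bc$. Hence the maps $k\mapsto k\otimes1$ and $k\otimes\bar b\mapsto kb$ induce mutually inverse isomorphisms between $K/K^2$ and $(K\ptn C)/\overline{KL}$. Thus the sequence
$$
0\longrightarrow K/K^2\stackrel{D}{\longrightarrow}P(B,K)\stackrel{s}{\longrightarrow}\Omega_C\longrightarrow0
$$
is exact. It follows that $B/K^2\to C[P(B,K),s]$ is bijective and so is an isomorphism.

(B) The projection $C[P,s']\to P$ is a derivation. It induces a morphism $P(B,K)\to P$ over $\Omega_C$, which is bijective on the kernels by Part~(A).
\end{proof}

\begin{lm}\label{free}
Let $C=\cF_Y/K$, where $Y\subset\R^k$. Then $C\ltimes Z\in\PGL$ for every finitely generated projective $C$-bimodule $Z$, and $P(\cF_Y,K)$ is the free bimodule with basis $Dx_1,\dots,Dx_k$.
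\end{lm}
\begin{proof}
Write $C=\varprojlim C_\nu$ as in the proof of Lemma~\ref{small}. Then $C\ltimes(C^e)^r=\varprojlim C_\nu\ltimes(C_\nu^e)^r$, and the first claim follows from (F1) and (F2).

Let $e_1,\dots,e_k$ be the basis of $(C^e)^k$. The algebra $C\ltimes(C^e)^k$ has the same characters as $C$. So by Lemma~\ref{FY}, $x_i\mapsto(\bar x_i,e_i)$ defines a homomorphism from $\cF_Y$ to this algebra. Its second component is a derivation and gives a morphism $P(\cF_Y,K)\to(C^e)^k$ with $Dx_i\mapsto e_i$. This morphism is inverse to $e_i\mapsto Dx_i$, because the elements $Dx_i$ generate a dense sub-bimodule.
\end{proof}

\section{Classification of quasi-free algebras}\label{s:class}

\subsection*{The lifting property}

\begin{df}
A finitely $C^\infty$-generated algebra $A$ is \emph{quasi-free} if every homomorphism $A\to B/I$, where $B$ is finitely $C^\infty$-generated and $I^2=0$, lifts to a homomorphism $A\to B$.
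\end{df}

From now on `quasi-free' includes `finitely $C^\infty$-generated'. Clearly, a retract of a quasi-free algebra is quasi-free. The next result is an analogue of the standard criteria in \cite{CQ}.

\begin{pr}\label{qf}
Let $A$ be a non-zero quotient of $\cF_k$ and $Y=\Sp A\subset\R^k$. The following conditions are equivalent.

\emph{(1)} $A$ is quasi-free.

\emph{(2)} The surjection $\cF_Y\to A$ has a right inverse homomorphism.

\emph{(3)} Every homomorphism $A\to B/K$, where $B$ is a Fr\'echet $\PGL$ algebra and $K$ is small, lifts to $B$.

\emph{(4)} The bimodule $\Omega_A$ is finitely generated projective.
\end{pr}
\begin{proof}
The kernel $I$ of $\cF_Y\to A$ is small.

(1)$\Rightarrow$(2). Lift the identity of $A$ successively to the algebras $\cF_Y/I^m$ and apply Lemma~\ref{small}(B).

(2)$\Rightarrow$(3). Lift the images of $x_1,\dots,x_k$ to $B$. Since $B$ and $B/K$ have the same characters, the resulting homomorphism factors through $\cF_Y$. It remains to compose it with the right inverse.

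(3)$\Rightarrow$(1) is obvious.

(2)$\Rightarrow$(4). By functoriality, $\Omega_A=P(A,0)$ is a retract of $P(\cF_Y,I)$, which is free by Lemma~\ref{free}.

(4)$\Rightarrow$(1). Passing to a pullback, we see that it suffices to split an arbitrary square-zero Fr\'echet extension of $A$. By Lemma~\ref{magnus}, it has the form $A[P,s]$. By (4), $s$ has a right inverse morphism $t$, and $a\mapsto(a,t(da))$ is a splitting.
\end{proof}

In particular, $\cF_Y$ is quasi-free.

\subsection*{Diagonal structures}
For commutative $C$ we treat bimodules as modules over the commutative algebra $C^e$.

\begin{df}\label{dstr}
A \emph{diagonal structure} is a triple $(C,P,s)$, where $C$ is a $C^\infty$-differentiable algebra, $P$ is a finitely generated projective $C^e$-module, and $s\colon P\to\Omega_C$ is a surjective morphism whose kernel is the closed span of the \emph{Koszul relations}
$$
s(p)p'-s(p')p\qquad(p,p'\in P).
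$$
An isomorphism of diagonal structures consists of compatible isomorphisms of the algebras and of the modules.
\end{df}

\begin{lm}\label{comm}
Let $C$ be commutative and $s\colon P\to\Omega_C$ a surjective morphism. Then the commutator ideal of $C[P,s]$ is the closed span of the Koszul relations.
\end{lm}
\begin{proof}
In $C[P,s]$ we have
$$
[(c,p),(c',p')]=(0,\,dc\cdot p'-dc'\cdot p)=(0,\,s(p)p'-s(p')p).
$$
The last expression is $C^e$-bilinear in $p$ and $p'$. The second components of the elements of $C[P,s]$ form the set $s^{-1}(dC)$. It generates a dense submodule of $P$, since $s$ is open and $dC$ generates a dense submodule of $\Omega_C$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
\emph{(A)} If $A$ is quasi-free, then $\mathbf d(A)=(A/J,\,P(A,J),\,s)$ is a diagonal structure.

\emph{(B)} Let $A$ and $A'$ be quasi-free. Every isomorphism $\mathbf d(A)\to\mathbf d(A')$ is induced by a homomorphism $A\to A'$, and every homomorphism inducing it is an isomorphism.

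\emph{(C)} Every diagonal structure is isomorphic to $\mathbf d(A)$ for some quasi-free $A$.

Thus $\mathbf d$ is a bijection between the isomorphism classes of quasi-free finitely $C^\infty$-generated algebras and those of diagonal structures.
\end{thm}
\begin{proof}
We may assume that the algebras are non-zero.

(A) Let $K$ be the preimage of $J$ in $\cF_Y$. By Proposition~\ref{qf}(2), $P(A,J)$ is a retract of the free module $P(\cF_Y,K)$. By Lemma~\ref{magnus}, $s$ is surjective and its kernel is $J/J^2$, the commutator ideal of $A/J^2$. Now apply Lemma~\ref{comm}.

(B) By Lemma~\ref{magnus}, an isomorphism of diagonal structures gives an isomorphism $\alpha\colon A/J_A^2\to A'/J_{A'}^2$, and a homomorphism $A\to A'$ induces the former exactly when it induces $\alpha$. By Proposition~\ref{qf}(3), $\alpha$ and $\alpha^{-1}$ lift to homomorphisms $\phi\colon A\to A'$ and $\psi\colon A'\to A$. For any such lifts, $\psi\phi$ and $\phi\psi$ are automorphisms by Lemma~\ref{small}(C). Hence $\phi$ is an isomorphism.

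(C) Let $(C,P,s)$ be given. We first realize $C[P,s]$ as a retract of the first-order truncation of an algebra $\cF_Y$, and then lift the retraction.

Choose morphisms $j\colon P\to(C^e)^r$ and $q\colon(C^e)^r\to P$ with $qj=1$. Take a surjection $\cF_k\to C$ and extend it to $\cF_{k+r}$ by sending the last $r$ generators to $0$. Let $Y\subset\R^{k+r}$ be the spectrum of $C$, put $B=\cF_Y$, and denote by $K$ the kernel of $B\to C$. This ideal is small. By Lemma~\ref{free},
$$
P(B,K)=Q\oplus(C^e)^r,\qquad\text{where } Q=(C^e)^k,
$$
and the morphism from $P(B,K)$ onto $\Omega_C$ has the form $s_B=(s_Q,0)$. By projectivity, there are $u\colon P\to Q$ and $v\colon Q\to P$ with $s_Qu=s$ and $sv=s_Q$. Define $\iota\colon P\to P(B,K)$ and $\rho\colon P(B,K)\to P$ by
$$
\iota(p)=(up,\,jp),\qquad \rho(y,z)=vy+(1-vu)qz.
$$
Then $s_B\iota=s$, $s\rho=s_B$ and $\rho\iota=1$. So $(c,p)\mapsto(c,\iota\rho p)$ is an idempotent endomorphism of $C[P(B,K),s_B]=B/K^2$. Its range is isomorphic to $C[P,s]$, and it induces the identity on $C$.

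Since $B$ is quasi-free, this endomorphism lifts to an endomorphism $\varepsilon$ of $B$, which preserves $K$. By Lemma~\ref{small}(D), we can take $\varepsilon$ idempotent. The retract $A=\varepsilon(B)$ is quasi-free. Put $L=\varepsilon(K)=A\cap K$. This is a small ideal of $A$, and $L^2=\varepsilon(K^2)=A\cap K^2$. Hence $A/L=C$ and $A/L^2\cong C[P,s]$.

It remains to identify $L$ with $J_A$. Clearly $J_A\subset L$. By Lemma~\ref{comm} and Definition~\ref{dstr}, $J_A+L^2$ is dense in $L$. So the small ideal $L/J_A$ of $A/J_A$ coincides with its square, and it vanishes by Lemma~\ref{small}(B). Finally, a continuous derivation from $A$ to a $C$-bimodule vanishes on $J_A^2$. Therefore $\mathbf d(A)\cong(C,P,s)$ by Lemma~\ref{magnus}(B).
\end{proof}

\begin{rem}
The algebra $C$ need not be reduced; for example, it can be $\R[[x_1,\dots,x_n]]$. If $C=\R^l$, then $P$ is a family of finite-dimensional spaces $P_{ij}$, where $P_{ii}=0$ and $s$ is a non-zero functional on $P_{ij}$ for $i\ne j$. The dimensions of the kernels define a quiver without loops. So in this case we recover the familiar description of complete hereditary algebras by quivers.
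\end{rem}

\subsection*{The case of a manifold}
Let $M$ be a manifold of dimension $n\ge1$ and $\Delta\subset M\times M$ the diagonal.

\begin{df}
A \emph{diagonal bundle} on $M$ is a pair $(E,\sigma)$, where $E$ is a real vector bundle of rank $n$ on $M\times M$ and $\sigma$ is a smooth section that is transversal to the zero section and has zero set $\Delta$.

A quasi-free algebra $A$ is an \emph{$n$-manifold algebra} if $A/J\cong C^\infty(M)$ for an $n$-manifold $M$ and $P(A,J)$ has constant rank $n$.
\end{df}

\begin{thm}\label{bundles}
The diagonal structures of $n$-manifold algebras are exactly the triples $(C^\infty(M),\Gamma(E^*),\langle\,\cdot\,,\sigma\rangle)$, where $(E,\sigma)$ is a diagonal bundle. Hence $n$-manifold algebras are classified up to isomorphism by the triples $(M,E,\sigma)$. If $M$ is connected, then every quasi-free algebra with abelianization $C^\infty(M)$ is an $n$-manifold algebra.
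\end{thm}
\begin{proof}
For $C=C^\infty(M)$ we have $C^e=C^\infty(M\times M)$, and $\Omega_C$ consists of the functions vanishing on $\Delta$. By the Serre--Swan theorem, a finitely generated projective module with a morphism to $C^e$ has the form $(\Gamma(E^*),\langle\,\cdot\,,\sigma\rangle)$ for a bundle $E$ of bounded rank and a section $\sigma$. By Hadamard's lemma and a partition of unity, the range of the morphism is $\Omega_C$ if and only if $\sigma$ vanishes exactly on $\Delta$ and its normal derivative along $\Delta$ is injective. In that case, near a point of $\Delta$ there is a frame in which
\begin{equation}\label{normal}
\sigma(x,y)=(x_1-y_1,\dots,x_n-y_n,0,\dots,0).
\end{equation}

If zero components are present, then $\Ker s$ contains a section that does not vanish at this point, whereas all Koszul relations vanish on $\Delta$. If they are absent, then $\Ker s$ is locally generated by the Koszul relations, since the functions $x_i-y_i$ form part of a coordinate system. The same is true off $\Delta$, where $\sigma\ne0$. Compactly supported sections are dense in $\Ker s$. So the condition in Definition~\ref{dstr} means that $E$ has rank $n$ along $\Delta$, and the assertions follow from Theorem~\ref{main}.
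\end{proof}

We call $(M,E,\sigma)$ the \emph{data} of $A$. By Lemma~\ref{free}, the data of $\cF_n$ are $\R^n$, the trivial bundle and $\sigma(x,y)=x-y$. Real, complex and quaternionic Grassmannians have the well-known diagonal bundles $E_{x,y}=\operatorname{Hom}(x,V/y)$, where $V$ is the ambient space and $\sigma$ is the composition $x\to V\to V/y$. Part~(A) of Theorem~\ref{main} is parallel to the use of such resolutions of the diagonal on moduli spaces, as in \cite{Be}.

\section{Non-commutative manifolds}\label{s:man}

In this section we construct the spaces that correspond to manifold algebras.

\subsection*{The structure theorem}
Let $(E,\sigma)$ be a diagonal bundle on $M$. Denote by $P_m$ the space of smooth sections of the bundle on $M^{m+1}$ whose fibre at $(x_0,\dots,x_m)$ is
$$
E^*_{x_0,x_1}\otimes E^*_{x_1,x_2}\otimes\dots\otimes E^*_{x_{m-1},x_m}.
$$
Let $N_m\subset P_m$ consist of the sections whose contraction with $\sigma(x_{j-1},x_j)$ in the $j$th factor vanishes for every $j=1,\dots,m$. In particular, $N_0=C^\infty(M)$. Thus $N_m$ is the space of global sections of a sheaf $\mathcal N_m$ of $C^\infty$-modules on $M^{m+1}$. The following result is proved in Appendix~\ref{s:app}.

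\begin{thm}\label{struct}
Let $A$ be an $n$-manifold algebra with data $(M,E,\sigma)$.

\emph{(A)} For every $m\ge1$ there is a topological isomorphism $J^m/J^{m+1}\cong N_m$ such that
$$
a_1\cdots a_m\longmapsto Da_1(x_0,x_1)\otimes\dots\otimes Da_m(x_{m-1},x_m)\qquad(a_j\in J).
$$

\emph{(B)} $A\cong\prod_{m\ge0}N_m$ as a Fr\'echet space. Moreover, $A$ is a closed subalgebra of a product of algebras of the form $C^\infty(X,\rT_p)$.
\end{thm}

\subsection*{Localization}

\begin{lm}\label{loc}
Let $A$ be finitely $C^\infty$-generated and $U\subset\Sp A$ open.

\emph{(A)} Among the homomorphisms from $A$ to Fr\'echet $\PGL$ algebras $B$ that map $\Sp B$ into $U$ there is a universal one, $A\to A(U)$. The algebra $A(U)$ is finitely $C^\infty$-generated and has spectrum $U$.

\emph{(B)} If $A$ is an $n$-manifold algebra, then so is $A(U)$. Its data are obtained by restriction to $U$ and $U\times U$, and $A\to A(U)$ induces the restriction maps on all the spaces $N_m$.
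\end{lm}
\begin{proof}
(A) Write $A=\cF_k/I$. Since $\cF_k\to C^\infty(\R^k)$ is surjective, there is $f\in\cF_k$ such that $U=\{\chi\in\Sp A:\chi(f)\ne0\}$. Let $A(U)$ be the quotient of $\cF_{k+1}$ by the ideal generated by $I$, $fx_{k+1}-1$ and $x_{k+1}f-1$. The universal property follows from Lemma~\ref{small}(A). Taking $B=\R$, we find the spectrum.

(B) A square-zero extension does not change the spectrum. So $A(U)$ inherits the lifting property from $A$. Its abelianization is the quotient of $C^\infty(M\times\R)$ by $fx_{k+1}-1$, which is $C_U=C^\infty(U)$.

Let $Z$ be a finitely generated projective $C_U^e$-module. By Lemma~\ref{free}, we can apply the universal property to $C_U\ltimes Z$. It shows that every continuous derivation $A\to Z$ extends uniquely to $A(U)$. So the finitely generated projective modules $P(A(U),J)$ and $C_U^e\otimes_{C^e}P(A,J)=\Gamma(U\times U,E^*)$ have the same morphisms to every such $Z$. Hence they are canonically isomorphic, compatibly with $D$ and $s$. The last claim follows from the formula in Theorem~\ref{struct}(A).
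\end{proof}

By the universal property, $U\mapsto A(U)$ is a presheaf on $\Sp A$, which we denote by $\widetilde A$. Its restriction to $U$ is $\widetilde{A(U)}$.

\subsection*{Weiss sheaves}
Theorem~\ref{struct} shows that the $m$th layer of $A$ lives on $M^{m+1}$. This dictates the choice of covers.

\begin{df}
A \emph{Weiss cover} of a space $U$ is a countable family $(U_i)$ of open subsets such that every finite subset of $U$ lies in some $U_i$. A presheaf of Fr\'echet algebras is a \emph{Weiss sheaf} if it satisfies the sheaf axiom for all Weiss covers of open sets.
\end{df}

The condition on $(U_i)$ means that the sets $U_i^{m}$ cover $U^m$ for every $m$. So for second countable spaces countability is no restriction.

\begin{df}\label{ncman}
A \emph{non-commutative $C^\infty$-manifold} of dimension $n\ge1$ is a second countable Hausdorff space $M$ with a Weiss sheaf $\cO$ that satisfies the following condition: every finite subset of $M$ has a neighbourhood $U$ such that $(U,\cO|_U)\cong(V,\widetilde{\cF_n}|_V)$ for some open $V\subset\R^n$.

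A morphism $(M,\cO)\to(M',\cO')$ is a continuous map $f\colon M\to M'$ together with a morphism $f^\sharp\colon\cO'\to f_*\cO$ of presheaves of Fr\'echet algebras.
\end{df}

No finiteness or lifting condition is imposed here on $\cO(M)$.

\begin{thm}\label{dual}
The category of non-commutative $C^\infty$-manifolds is anti-equivalent to the category of manifold algebras by means of the functors $(M,\cO)\mapsto\cO(M)$ and $A\mapsto(\Sp A,\widetilde A)$. In particular, non-commutative $C^\infty$-manifolds are classified by manifolds with diagonal bundles.
\end{thm}

For the proof we need a gluing result.

\begin{pr}\label{glue}
Let $\cO$ be a presheaf of Fr\'echet algebras on a second countable Hausdorff space $M$. Suppose that $(U_i)$ is a Weiss cover of $M$ such that $(U_i,\cO|_{U_i})\cong(\Sp A_i,\widetilde{A_i})$ for some $n$-manifold algebras $A_i$. Then the data of the algebras $A_i$ glue to a triple $(M,E,\sigma)$. The \v Cech cohomology of $\cO$ with respect to $(U_i)$ vanishes in positive degrees, and in degree zero it is an $n$-manifold algebra with data $(M,E,\sigma)$.
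\end{pr}
\begin{proof}
By Lemma~\ref{loc}, the restrictions of the data of $A_i$ and $A_j$ to $U_i\cap U_j$ are both canonically identified with the data of $\cO(U_i\cap U_j)$. By functoriality, these identifications satisfy the cocycle condition. The sets $U_i\times U_i$ cover $M\times M$, and so we obtain a smooth structure on $M$ and a diagonal bundle. Let $(C,P,s)$ be the corresponding diagonal structure.

Filter the \v Cech complex by the powers of the commutator ideals. This filtration is complete by Lemma~\ref{small}(B). By Theorem~\ref{struct} and Lemma~\ref{loc}, the $m$th graded piece is the \v Cech complex of $\mathcal N_m$ for the open cover $(U_i^{m+1})$ of $M^{m+1}$. A partition of unity shows that its cohomology is $N_m$, placed in degree zero. By successive approximation, every term of the filtration is exact in positive degrees. Let $H$ be the cohomology in degree zero and $H=H_0\supset H_1\supset\cdots$ the induced filtration. The long exact sequences now give
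$$
H_m/H_{m+1}=N_m\qquad(m\ge0).
$$

The algebra $H$ is closed in $\prod\cO(U_i)$. So it is a Fr\'echet $\PGL$ algebra, every continuous seminorm vanishes on some $H_m$, and $H=\varprojlim H/H_m$. Since $H_1^m\subset H_m$, the ideal $H_1$ is small. The maps $a\mapsto(\bar a,Da)$ glue to a homomorphism $H/H_2\to C[P,s]$. It is bijective on the two graded pieces and so is an isomorphism.

By Theorem~\ref{main}, there is a quasi-free algebra $A$ with $\mathbf d(A)=(C,P,s)$. By Proposition~\ref{qf}(3), $A\to C[P,s]=H/H_2$ lifts to a homomorphism $\psi\colon A\to H$. It maps $J^m$ into $H_m$. The formula in Theorem~\ref{struct}(A) shows that the induced continuous map $N_m\to N_m$ is the identity on a dense subspace, hence everywhere. Both filtrations are complete, and therefore $\psi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dual}]
(1) Let $A$ be an $n$-manifold algebra with data $(M,E,\sigma)$. Take a Weiss cover of an open set $U$ and let $H$ be the corresponding zeroth \v Cech cohomology of $\widetilde A$. By Proposition~\ref{glue}, $A(U)\to H$ is a homomorphism of quasi-free algebras that induces an isomorphism of diagonal structures. It is an isomorphism by Theorem~\ref{main}(B). Thus $\widetilde A$ is a Weiss sheaf.

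Let $p_1,\dots,p_l$ be distinct points of $M$. Identify disjoint neighbourhoods of these points with disjoint open subsets of $\R^n$; we get a chart $U\to V$. Near each point $(p_i,p_j)$ there is a frame of $E$ in which $\sigma(x,y)=x-y$. For $i=j$ this is \eqref{normal}, and for $i\ne j$ it holds because neither side vanishes. So after shrinking $U$ the algebras $A(U)$ and $\cF_n(V)$ have isomorphic data. They are isomorphic by Theorem~\ref{main}(B), and then so are their presheaves. Thus $(\Sp A,\widetilde A)$ is a non-commutative $C^\infty$-manifold.

(2) Let $(M,\cO)$ be a non-commutative $C^\infty$-manifold. Every open $U\subset M$ has a Weiss cover by charts. By the sheaf axiom, the open mapping theorem and Proposition~\ref{glue}, $\cO(U)$ is an $n$-manifold algebra with spectrum $U$, and its data are the restriction of those of $A=\cO(M)$. Hence $A\to\cO(U)$ extends to a homomorphism $A(U)\to\cO(U)$, which is an isomorphism by Theorem~\ref{main}(B). Thus $\cO\cong\widetilde A$.

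(3) A homomorphism $\phi\colon A'\to A$ gives a map $f$ of the spectra and, by the universal property, compatible homomorphisms $A'(U)\to A(f^{-1}U)$. Conversely, let $(f,f^\sharp)$ be any morphism that induces $\phi$ on global sections, and let $p\in\Sp A$. For every neighbourhood $U$ of $f(p)$ the character $p\circ\phi$ factors through $A'(U)$ and so belongs to $U$. Hence $f(p)=p\circ\phi$, and then $f^\sharp$ is determined by the universal property.
\end{proof}

Some non-singularity assumption is necessary for a description by sheaves.

\begin{exm}\label{nodesc}
Let $\T$ be the circle. Consider the algebra of matrices in $\rT_3(C^\infty(\T))$ whose first and last diagonal entries are constant, and let $A$ be its quotient by the ideal $\{ge_{13}:\int g=0\}$. The algebra $A$ is finitely $C^\infty$-generated by the matrix units, $\cos\cdot\, e_{22}$ and $\sin\cdot\, e_{22}$. Its spectrum consists of $\T$ and two more points.

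Let $U$ be the complement of a closed arc in $\Sp A$. Take $g$ and $h$ supported in the arc such that $gh=g$ and $\int g=1$. The image of $he_{22}$ in $A(U)$ lies in a small ideal, and so the image of $ge_{22}$ is zero. Hence $e_{13}=e_{12}\,(ge_{22})\,e_{23}$ vanishes in $A(U)$. The complements of a sequence of disjoint arcs form a Weiss cover, but $e_{13}\ne0$ in $A$. Thus $\widetilde A$ is not a Weiss sheaf.
\end{exm}

\section{Existence and uniqueness}\label{s:top}

In this section we count diagonal bundles.

Identify a closed tubular neighbourhood $\DD$ of $\Delta$ with a disc bundle $\pi\colon\DD\to M$ in $TM$, where $\pi$ is the first projection. Let $X$ be the complement of the interior of $\DD$ in $M\times M$. On $\partial X$ we have the bundle $W$ of rank $n-1$ whose fibre at $v$ is $T_{\pi(v)}M/\R v$. An \emph{extension} of $W$ is a vector bundle $F$ on $X$ together with an isomorphism $F|_{\partial X}\cong W$. Isomorphism classes of extensions correspond to homotopy classes, relative to $\partial X$, of maps $X\to BO(n-1)$ that extend a fixed classifying map of $W$. As far as existence is concerned, the following reformulation is due to \cite{PSP}.

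\begin{pr}\label{ext}
The rule $(E,\sigma)\mapsto F=E|_X/\R\sigma$ gives a bijection between the isomorphism classes of diagonal bundles on $M$ and those of extensions of $W$. Hence the $n$-manifold algebras with spectrum diffeomorphic to $M$ correspond to the orbits of the diffeomorphism group of $M$ on this set.
\end{pr}
\begin{proof}
We first show that $(E,\sigma)$ is isomorphic over $\DD$ to $\pi^*TM$ with the tautological section. Identify $E|_\DD$ with $\pi^*TM$ so that the normal derivative of $\sigma$ is the identity. Put $\sigma_t(v)=\sigma(tv)/t$ for $0<t\le1$ and $\sigma_0(v)=v$. All these sections cut out $\Delta$ transversally, and $\dot\sigma_t$ vanishes on $\Delta$. By Hadamard's lemma and a partition of unity, $\dot\sigma_t=a_t\sigma_t$ for a smooth family $a_t$ of bundle endomorphisms. The solution of $\dot g_t=a_tg_t$, $g_0=1$, satisfies $g_1\sigma_0=\sigma$, as required.

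This isomorphism identifies $F|_{\partial X}$ with $W$. Two such isomorphisms differ by an automorphism $g$ with $g(v)v=v$. Then $g=1$ on the zero section, and $g(tv)$ joins $g$ to the identity through automorphisms with the same property. Homotopic boundary identifications give isomorphic extensions, and so the rule is well defined.

Conversely, given $F$, glue $\pi^*TM$ over $\DD$ to $\R\oplus F$ over $X$ along a collar, using the splitting $\pi^*TM=\R v\oplus W$. The sections $v$ and $(1,0)$ glue to a section $\sigma$. The two constructions are mutually inverse, because a splitting of $E\to E/\R\sigma$ over the collar extends to $X$.
\end{proof}

\subsection*{Contractible manifolds}
The first application is an intrinsic characterization of the free algebras.

\begin{thm}\label{contr}
\emph{(A)} For a contractible manifold $M$ there is exactly one quasi-free algebra with abelianization $C^\infty(M)$, up to isomorphism. For $M=\R^n$ it is $\cF_n$.

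\emph{(B)} These algebras are exactly the retracts of the algebras $\cF_k$.
\end{thm}
\begin{proof}
If $M$ is a point, then $P=0$ in Definition~\ref{dstr} and the algebra is $\R$. Let $n\ge1$.

(A) It suffices to show that $\partial X\to X$ is a homotopy equivalence. This is clear for $M=\R^n$, which covers the case $n\le2$. For $n\ge3$ both spaces are simply connected, and $H_*(X,\partial X)=H_*(M\times M,\Delta)=0$.

(B) A retract of $\cF_k$ is quasi-free, and its abelianization is a retract of $C^\infty(\R^k)$. So it equals $C^\infty(M)$, where $M$ is the range of a smooth idempotent self-map of $\R^k$. Such a range is a closed contractible submanifold.

Conversely, let $A$ correspond to a contractible $M$. By Stallings' theorem \cite{St}, $M\times\R^5$ is diffeomorphic to $\R^{n+5}$. The coproduct of $A$ and $\cF_5$ in $\PGL$ is quasi-free and has abelianization $C^\infty(M\times\R^5)$. By Part~(A), it is isomorphic to $\cF_{n+5}$, and $A$ is a retract of it.
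\end{proof}

For example, the Whitehead manifold and the exotic smooth structures on $\R^4$ give algebras that are not free but become free after adjoining free variables.

\subsection*{Surfaces and spheres}

\begin{pr}\label{surf}
Let $M$ be a connected surface and $p\in M$. Then $(E,\sigma)\mapsto w_1(E|_{M\times\{p\}})$ is a bijection from the set of isomorphism classes of diagonal bundles to $H^1(M;\Z/2)$. A closed orientable surface of positive genus is the spectrum of exactly two non-isomorphic manifold algebras.
\end{pr}
\begin{proof}
The line bundle $W\cong\pi^*\det TM$ extends to $X$. Its extensions form a torsor under the group of line bundles on $X$ trivialized on $\partial X$, i.e., under
$$
H^1(M\times M,\Delta;\Z/2)=\{a\times1+1\times a:\ a\in H^1(M;\Z/2)\}.
$$
The action of a class adds this class to $w_1(E)$, which proves the first claim. For a closed orientable surface the diffeomorphisms act on $H^1(M;\Z/2)$ through the full symplectic group, which has two orbits.
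\end{proof}

\begin{thm}\label{spheres}
Let $n\ge1$. The number of isomorphism classes of quasi-free algebras with abelianization $C^\infty(S^n)$ is one for $n=1,2$, infinite for $n=4$, and zero otherwise.
\end{thm}
\begin{proof}
For $n=1$ the bundle $W$ has rank $0$. For $n=2$ we apply Proposition~\ref{surf}.

Let $n\ge3$ and let $(E,\sigma)$ be a diagonal bundle. Then $E$ is orientable, and its Euler class $e$ is Poincar\'e dual to $\pm\Delta$. Since $2e\ne0$, the rank is even, say $n=2m$. Let $z_1,z_2$ be the standard generators of $H^n(S^n\times S^n;\Z)$. For reasons of degree, the only Chern classes of $E\otimes\mathbb C$ of positive degree that can be non-zero are
$$
c_m=az_1+bz_2\qquad\text{and}\qquad c_n=\pm e^2=\pm2z_1z_2 .
$$
By Newton's formulas,
$$
\operatorname{ch}_m=\pm\frac{az_1+bz_2}{(m-1)!},\qquad
\operatorname{ch}_n=\frac{c_m^2/2-c_n}{(n-1)!}=\frac{ab\mp2}{(n-1)!}\,z_1z_2 .
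$$
The Chern character on $S^n\times S^n$ is integral by Bott periodicity and the K\"unneth formula. If $m\ge3$, the first formula shows that $a$ and $b$ are even, and the second shows that $4$ divides $ab\mp2$. This is impossible, and so $n=4$.

On $S^4=\mathbb HP^1$ we have the quaternionic diagonal bundle. Let $f\colon X\to BO(3)$ classify the corresponding extension. The first projection makes $X$ a bundle of $4$-discs over $S^4$. Hence $X=X'\cup e^8$ and $X'=\partial X\cup e^4$, where $e^4$ is the fibre over a point $p$. Since $X\simeq S^4$, the space $X'$ is $3$-connected. Let $\beta$ generate $\pi_4(BO(3))=\Z$. Pinching off a sphere from $e^4$, we define
$$
f_l\colon X'\longrightarrow X'\vee S^4\xrightarrow{\ f\vee l\beta\ }BO(3)\qquad(l\in\Z).
$$
The attaching map $\gamma\in\pi_7(X')$ of $e^8$ goes to an element of $\pi_7(X'\vee S^4)$ of the form $\gamma+\gamma'+[\xi,\iota_4]$, where $\gamma'\in\pi_7(S^4)$ and $\xi\in\pi_4(X')$. Since $f_*\gamma=0$, the obstruction to extending $f_l$ to $X$ is
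$$
(l\beta)\circ\gamma'+l[f_*\xi,\beta]=l(\beta\circ\gamma')\pm\binom l2 h\,[\beta,\beta]+l[f_*\xi,\beta],
$$
where $h$ is the Hopf invariant of $\gamma'$; see \cite[Chapter~XI]{Wh}. It lies in $\pi_7(BO(3))=\pi_6(S^3)=\Z/12$ and so vanishes when $24$ divides $l$.

For these $l$ we get diagonal bundles $E_l$. The restriction of $E_l$ to $\{p\}\times S^4$ differs from that of the quaternionic bundle by the image of $l\beta$ in $\pi_4(BO(4))$. Since $p_1(\beta)\ne0$, the absolute value of the first Pontryagin number of this restriction is unbounded in $l$. This value is invariant under the diffeomorphisms of $S^4$. Thus there are infinitely many orbits in Proposition~\ref{ext}.
\end{proof}

\section{Hopf algebras}\label{s:Hopf}

Suppose that a manifold algebra $H$ is a Hopf $\ptn$-algebra, as in \cite[\S\,6]{ArFin}. Then $G=\Sp H$ is a Lie group. Examples are $\cF_n$, with $G=\R^n$, and the coproduct of $n$ copies of $C^\infty(\T)$, with $G=\T^n$. The diagonal bundle shows that most compact groups do not occur.

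\begin{pr}
If $G$ is compact, connected and semisimple, then it is a product of projective unitary groups.
\end{pr}
\begin{proof}
For $g\in G$ let $\tau_g$ be the composition of the iterated comultiplication $H\to H\ptn H\ptn H$ with $g\otimes1\otimes g^{-1}$. This is an automorphism of $H$ that induces conjugation on $G$, and $\tau_g(a)$ is continuous in $g$ for every $a$. The sections $Da$ span $E^*$. So by functoriality $G$ acts continuously on $E$ and preserves $\sigma$. The fibre $E_{e,e}$ is the adjoint representation $\mathfrak g$.

Let $g\ne e$, let $T$ be a maximal torus containing $g$, and let $Z$ be the identity component of the centralizer of $g$. The representations $E_{e,t}$ of $T$, where $t\in T$, form a continuous family and so are all isomorphic to $\mathfrak g$. Since $T$ is a maximal torus of $Z$, we have $E_{e,g}\cong\mathfrak g$ as representations of $Z$. The vector $\sigma(e,g)$ is non-zero and $Z$-invariant. Hence $\mathfrak g^Z\ne0$, i.e., $Z$ is not semisimple.

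In particular, the centre of $G$ is trivial. By \cite{BdS}, a compact simple group of adjoint type that is not of type $A$ contains a non-trivial element with semisimple connected centralizer. So all the simple factors of $G$ have the form $PU(m)$.
\end{proof}

We leave open the question of which products of projective unitary groups do occur.

\appendix

\section{Proof of the structure theorem}\label{s:app}

Let $A$ be an $n$-manifold algebra with diagonal structure $(C,P,s)$, and put $N=N_1=\Ker s$. We regard $s$ as a map to $C^e$. As usual, $\ptn_C$ denotes the quotient of the projective tensor product by the closure of the balancing relations.

\begin{lm}\label{split}
There is a morphism of right $C$-modules $h\colon C^e\to P$ such that $shs=s$.
\end{lm}
\begin{proof}
Embed $M$ in $\R^k$ as a closed submanifold. A tubular neighbourhood and a cut-off function give a continuous linear extension operator $c\mapsto\tilde c$. Choose $p_i\in P$ with $s(p_i)=x_i-y_i$ and put
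$$
\nabla c=\sum_i\Bigl(\int_0^1\partial_i\tilde c\,(y+t(x-y))\,dt\Bigr)p_i .
$$
Then $s(\nabla c)=dc$. Put $h(c\otimes c')=(\nabla c)c'$. We have $sh(c\otimes c')=c\otimes c'-1\otimes cc'$, and so $sh$ is the identity on $\Omega_C$.
\end{proof}

The space $\cT=\prod_{m\ge0}P_m$ is a Fr\'echet algebra with respect to concatenation:
$$
(tt')(x_0,\dots,x_{l+m})=t(x_0,\dots,x_l)\otimes t'(x_l,\dots,x_{l+m})\qquad(t\in P_l,\ t'\in P_m).
$$

\begin{lm}\label{tens}
Concatenation induces a topological isomorphism from $N\ptn_C\cdots\ptn_CN$ \emph{(}$m$ factors\emph{)} onto $N_m$, and $N_m$ is a complemented subspace of $P_m$.
\end{lm}
\begin{proof}
We use induction on $m$, starting from $N_0=P_0=C$. Let $Z$ be a left Fr\'echet $C$-module. Since $P$ is a direct summand of $(C^e)^r$, the space $P\ptn_CZ$ is a direct summand of $C^\infty(M,Z)^r$, naturally in $Z$. It follows that $P\ptn_CP_{m-1}=P_m$. It also follows that $P\ptn_C(-)$ preserves kernels and takes submodules that are complemented as subspaces to complemented subspaces. So $P\ptn_CN_{m-1}$ is the complemented subspace of $P_m$ on which the contractions in the factors $2,\dots,m$ vanish.

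By Lemma~\ref{split}, $1-hs$ is a projection of the right module $P$ onto $N$. Hence $N\ptn_CZ$ is a complemented subspace of $P\ptn_CZ$ and equals the kernel of $s\otimes1\colon P\ptn_CZ\to C^\infty(M,Z)$. For $Z=N_{m-1}$ this map is the contraction in the first factor. Thus $N\ptn_CN_{m-1}=N_m$, and this subspace is complemented in $P_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{struct}]
Let $X_m$ be the manifold of tuples $(x_0,\dots,x_m;v_1,\dots,v_m)$ with $v_j\in E_{x_{j-1},x_j}$. To $t=(t_l)\in\cT$ we assign the triangular matrix function on $X_m$ with entries
$$
\langle t_{j-i}(x_i,\dots,x_j),\,v_{i+1}\otimes\dots\otimes v_j\rangle\qquad(0\le i\le j\le m).
$$
This gives a homomorphism $\cT\to C^\infty(X_m,\rT_{m+1})$ whose corner entry recovers $t_m$; corner entries are used in a similar way in \cite{ArEnv,ArFin}. So $\cT$ is a closed subalgebra of $\prod_mC^\infty(X_m,\rT_{m+1})$, and $\cT\in\PGL$ by (F2).

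Every character of $\cT$ vanishes on $\prod_{l\ge m}P_l$ for some $m$, and hence for $m=1$. Thus the kernel of $\cT\to C\ltimes P$ is small. By Proposition~\ref{qf}(3), $a\mapsto(\bar a,Da)$ lifts to a homomorphism $\theta=(\theta_m)\colon A\to\cT$. It maps $J^m$ into $\prod_{l\ge m}P_l$, and $\theta_m$ induces a map $J^m/J^{m+1}\to P_m$ that satisfies the formula in Part~(A).

Identify $J/J^2$ with $N$ by Lemma~\ref{magnus}. The multiplication in $A$ gives a map
$$
\mu\colon N\ptn_C\cdots\ptn_CN\longrightarrow J^m/J^{m+1}
$$
with dense range, and $\theta_m\mu$ is the isomorphism of Lemma~\ref{tens}. So $\theta_m(J^m)\subset N_m$, and $\mu$ has a continuous left inverse. Being dense and closed, the range of $\mu$ is the whole space. This proves Part~(A).

Choose continuous projections $\rho_m\colon P_m\to N_m$. The map $(\rho_m\theta_m)\colon A\to\prod N_m$ respects the filtrations and is bijective on the graded pieces. Both filtrations are complete, and so it is an isomorphism of Fr\'echet spaces. In particular, $\theta$ has a continuous left inverse and identifies $A$ with a closed subalgebra of $\cT$. This proves Part~(B).
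\end{proof}

\end{document}
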